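\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
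\newcommand{\cH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ini}{\mathrm{in}}

\title{Hermitian Systems in the Classical Limit:\\ Convergence without a Gap Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the classical limit of the von Neumann equation for matrix-valued Hamiltonians whose eigenvalues need not be separated, have constant multiplicity, or cross in a generic way. The only spectral assumption is that the points where eigenvalues meet to infinite order form a set of zero codimension-one Hausdorff measure. This holds for every real-analytic symbol, and the limit can fail to exist if that set is a hyperplane. We construct a measure-preserving classical flow through the crossings and show that almost every wave packet follows it for all times. The Wigner transforms of mixed states converge to the transported density, strongly in $L^2$ for well-prepared data. For real-analytic symbols we also prove that the matrix Liouville equation with Lagrange multiplier is well posed, and that it gives the limit of all states, pure or mixed, with an absolutely continuous initial Wigner measure.
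\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider the limit $\hbar\to0$ of the von Neumann equation
\begin{equation}\label{eq:vN}
i\hbar\partial_tR=[H(t),R],\qquad H(t)=\Op^W_\hbar[P(t)],\qquad R(0)=R^{\ini},
\end{equation}
on $L^2(\R^d,\fh)$. We write $z=(x,\xi)\in\R^{2d}$, $w=(t,z)\in\R^n$ and $n=2d+1$. The main case is $\fh=\C^N$, with $P(w)$ a Hermitian matrix. At no extra cost we allow $\fh$ to be a separable Hilbert space and
\[
P(w)=H_0+Q(w),
\]
where $H_0$ is a fixed self-adjoint operator with compact resolvent. The function $Q$ is smooth with values in the bounded self-adjoint operators and satisfies, locally uniformly in $t$,
\begin{equation}\label{eq:growth}
\|\partial_t^kQ\|\le C_k\langle z\rangle^2,\qquad \|\partial_t^k\partial_z^\alpha Q\|\le C_{k,\alpha}\langle z\rangle\qquad(k\ge0,\ |\alpha|\ge1).
\end{equation}
This class contains Dirac operators, magnetic Schr\"odinger operators with matrix potentials, and first-order symmetric systems, when their coefficients are bounded with all derivatives.

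For matrix symbols, it was shown in \cite{GLMMS} that weak limits $F$ of the Wigner transform $W_\hbar[R]$ obey the \emph{matrix Liouville equation}
\begin{equation}\label{eq:ML}
\partial_tF=\mathfrak X+\tfrac12\big(\{P,F\}-\{F,P\}\big),\qquad [P,F]=0 .
\end{equation}
Here $\{F,G\}=\partial_xF\cdot\partial_\xi G-\partial_\xi F\cdot\partial_xG$, and the Lagrange multiplier $\mathfrak X$ annihilates all test functions that commute with $P$. For the massive Dirac equation, Golse and M\"oller \cite{GM} solved the dual equation and obtained a rate of convergence.

Equation \eqref{eq:ML} makes no reference to the eigenvalues of $P$. Nevertheless, in \cite{GLMMS,GM} the multiplier is computed by dividing by the spectral gap, and the classical theory \cite{GMMP} gives transport equations only where the multiplicities are constant. In many systems the eigenvalues do cross. The eigenprojections and the classical vector fields are then discontinuous in general, and it is not clear that a classical dynamics exists at all. We show that it does, unless eigenvalues meet to infinite order on a set as large as a hypersurface.

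\medskip
\noindent\textbf{Crossings of finite type.} Let
\[
\Sigma=\{(w,\lambda)\in\R^n\times\R:\ \lambda\text{ is an eigenvalue of }P(w)\}.
\]
Let $p=(w_*,\lambda_*)\in\Sigma$ have multiplicity $N_p$. For $w$ near $w_*$, let $\mu_1(w),\dots,\mu_{N_p}(w)$ be the eigenvalues of $P(w)$ near $\lambda_*$, repeated according to multiplicity. Let $r$ be the largest number of distinct values among them that occurs arbitrarily close to $w_*$. We call $p$ \emph{regular} if $r=1$ and a \emph{crossing point} otherwise. Thus permanent degeneracies, such as the spin degeneracy of the Dirac symbol, are not crossings. The function
\begin{equation}\label{eq:Delta}
\Delta_p(w)=\sum_{i_1<\dots<i_r}\ \prod_{a<b}\big(\mu_{i_a}(w)-\mu_{i_b}(w)\big)^2
\end{equation}
is smooth, being a symmetric polynomial in the $\mu_i$. We say that $p$ is of \emph{infinite type} if $\Delta_p$ is flat at $w_*$, i.e.\ if it vanishes there with all its derivatives. Otherwise $p$ is of \emph{finite type}.

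Call a subset of $\Sigma$ \emph{thin} if its projection to $\R^n$ has zero Hausdorff measure $\cH^{n-1}$. Our assumption is
\begin{equation}\label{H}
\text{the set of points of infinite type is thin.}\tag{H}
\end{equation}
A time $t$ is \emph{ordinary} if for almost every $z$ there is no crossing point above $(t,z)$. Under \eqref{H} all but countably many times are ordinary, and all times are ordinary if $P$ does not depend on $t$ (Corollary \ref{cor:ordinary}).

\medskip
\noindent\textbf{The classical dynamics.} Near a regular point, $\Sigma$ is the graph of a smooth eigenvalue $\lambda(w)$ with a smooth eigenprojection $\Pi(w)$. We equip the regular part $\Sigma_t$ of the time slice of $\Sigma$ with the measure $\mu_t$ given by $dz$ on each graph. A \emph{ray} is a $C^\infty$ curve $t\mapsto(t,z(t),\lambda(t))\in\Sigma$ which is regular except on a discrete set of times, and which satisfies
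\[
\dot x=\partial_\xi\lambda,\qquad\dot\xi=-\partial_x\lambda
\]
at regular times. The smoothness requirement is the rule that selects the outgoing eigenvalue at a crossing. Eigenvectors are transported along a ray by
\begin{equation}\label{eq:pol}
\dot u=\cG u,\qquad \cG=[\dot\Pi,\Pi]+\tfrac12\Pi\{P-\lambda,\Pi\}\Pi,
\end{equation}
where the dot is the derivative along the ray. The two terms of $\cG$ are the Berry term and the Poisson curvature \cite{EW,Spohn}. Wave packets centered at $z=(x,\xi)$ are denoted by
\[
(\cT_zg)(x')=\hbar^{-d/4}e^{i\xi\cdot(x'-x)/\hbar}g\big((x'-x)/\sqrt\hbar\big),
\]
and $U(t,s)$ is the propagator of $H(t)$.

\begin{theorem}\label{thm:rays}
Assume \eqref{H} and let $s$ be ordinary. For $\mu_s$-almost every $(z,\lambda)\in\Sigma_s$ the following holds.
\begin{enumerate}
\item There is exactly one ray through $(s,z,\lambda)$ defined for all $t\in\R$. Along it, $\Pi$, $\nabla_z^2\lambda$ and $\cG$ extend smoothly across the crossing times.
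\item Let $u$ solve \eqref{eq:pol} with $u(s)\in\ran\Pi(s)$, let $g$ solve $i\partial_tg=\frac12\Op^W_1[\nabla_z^2\lambda\,\zeta\cdot\zeta]g$ with $g(s)\in\mathcal S(\R^d)$, and let $S(t)=\int_s^t(\xi\cdot\dot x-\lambda)$. For every compact interval $J\ni s$,
\begin{equation}\label{eq:packet}
\sup_{t\in J}\big\|U(t,s)\cT_z\big(g(s)u(s)\big)-e^{iS(t)/\hbar}\cT_{z(t)}\big(g(t)u(t)\big)\big\|\le C\hbar^{\frac1{2m+2}}.
\end{equation}
Here $m<\infty$ is the highest order of contact of $\lambda$ with another eigenvalue along the ray during $J$ ($m=0$ if there is none), and $C$ depends on the ray, the data and $J$.
\end{enumerate}
For every ordinary $t$, the rays define a measure-preserving bijection $(\Sigma_s,\mu_s)\to(\Sigma_t,\mu_t)$, up to null sets.
\end{theorem}

Let $L^2$ be the space of square-integrable functions on $\R^{2d}$ with values in the Hilbert--Schmidt operators on $\fh$. Let $\cK_t\subset L^2$ be the subspace of functions commuting with $P(t)$. The orthogonal projection onto it is $\EE_tF=\sum_\lambda\Pi_\lambda F\Pi_\lambda$, the sum being over the eigenvalues of $P(t,z)$. For ordinary $s$ and $t$, Theorem \ref{thm:rays} defines a unitary map $\cU(t,s)\colon\cK_s\to\cK_t$. It moves each block $\Pi_\lambda F\Pi_\lambda$ along its ray and conjugates it by the solution operator of \eqref{eq:pol}.

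\begin{theorem}\label{thm:wigner}
Assume \eqref{H} and let $0$ be ordinary. Let $R$ solve \eqref{eq:vN} and write $W_\hbar(t)=W_\hbar[R(t)]$. Suppose that $W_\hbar(0)\rightharpoonup F^{\ini}$ weakly in $L^2$, and set $F(t)=\cU(t,0)\EE_0F^{\ini}$.
\begin{enumerate}
\item If $W_\hbar(0)\to F^{\ini}$ strongly and $F^{\ini}\in\cK_0$, then $W_\hbar(t)\to F(t)$ strongly in $L^2$ for every ordinary $t$.
\item In general, $\EE_tW_\hbar(t)\rightharpoonup F(t)$ for every ordinary $t$, and $W_\hbar\to F$ weakly-$*$ in $L^\infty(\R,L^2)$. If $\fh=\C^N$, then $F$ is a weak solution of \eqref{eq:ML}.
\end{enumerate}
\end{theorem}

A bound on $W_\hbar(0)$ in $L^2$ is the mixed state condition $\|R^{\ini}\|_{\mathrm{HS}}\le C(2\pi\hbar)^{d/2}$ of \cite{LP,GLMMS,GM}. It can be dropped under a slightly stronger hypothesis. Call a crossing point $(w_*,\lambda_*)$ \emph{smooth} if, for $w$ near $w_*$, the part of $P(w)$ with spectrum near $\lambda_*$ equals $\sum_j\lambda_j\Pi_j$, where the $\lambda_j$ are smooth, the $\Pi_j$ are smooth mutually orthogonal projections, and
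\begin{equation}\label{eq:contact}
\lambda_j-\lambda_k=y^{m_{jk}}a_{jk}\qquad(j\ne k).
\end{equation}
Here $y$ is a smooth function with $y(w_*)=0$ and $\nabla y\ne0$, the $m_{jk}\ge0$ are integers, and the $a_{jk}$ are smooth and nowhere zero. Such a point is of finite type, so \eqref{H} follows from
\begin{equation}\label{Hp}
\text{the set of crossing points that are not smooth is thin.}\tag{H$'$}
\end{equation}

\begin{theorem}\label{thm:analytic}
Every real-analytic symbol satisfies \eqref{Hp}. Assume \eqref{Hp}, let $\fh=\C^N$, and let $0$ be ordinary.
\begin{enumerate}
\item For $F^{\ini}\in\cK_0$, the function $\cU(t,0)F^{\ini}$ is the only weak solution of \eqref{eq:ML} in $L^\infty((0,\infty),L^2)$ with initial datum $F^{\ini}$.
\item Let $R^{\ini}$ be any family of density operators, pure or mixed, whose Wigner transforms converge as distributions to a function $F^{\ini}\in L^1$ with $\int\tr F^{\ini}=1$. Then $W_\hbar\to\cU(t,0)\EE_0F^{\ini}$ as distributions on $(0,\infty)\times\R^{2d}$.
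\end{enumerate}
\end{theorem}

In part 2, $\EE_0$ and $\cU(t,0)$ act on $L^1$ by the same formulas as on $L^2$.

\begin{remark}[Sharpness]
The Hausdorff measure in \eqref{H} must vanish, and local finiteness is not enough. Proposition \ref{prop:counter} in the appendix gives a smooth, time-independent $2\times2$ symbol whose crossing set is a hyperplane, and for which $W_\hbar(t)$ has no limit, even for well-prepared data. Likewise, Theorem \ref{thm:analytic} fails under \eqref{H} alone: in Appendix \ref{app:cantor}, equation \eqref{eq:ML} has several weak solutions, and Theorem \ref{thm:wigner} identifies the one that is the limit.

The null set in Theorem \ref{thm:rays} cannot be removed, since a packet aimed at a conical point splits \cite{Hag94}. We do not prove a rate in Theorems \ref{thm:wigner} and \ref{thm:analytic}.
\end{remark}

\begin{remark}[Examples]
Besides real-analytic symbols, the following satisfy \eqref{Hp}, subject to \eqref{eq:growth}.
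\begin{enumerate}
\item[(a)] $P=P_a(\xi-A(t,x))+V(t,x)$, with any real-analytic multiband symbol $P_a$ and any smooth electromagnetic potentials. Indeed, \eqref{Hp} is preserved by adding a scalar and by composing with a submersion.
\item[(b)] The Dirac symbol $\alpha\cdot(\xi-A)+m(t,x)\beta+V$, with any smooth mass, which may vanish. Its crossings lie in $\{\xi=A\}$ and are therefore thin.
\end{enumerate}
Infinite-dimensional $\fh$ covers molecules. Let $H_0$ describe finitely many electrons with Coulomb repulsion in a box, and let $Q=\frac12|\xi|^2+V(x)$, where $V$ contains the interactions with and between nuclei with Gaussian charge distributions. Then $P$ is real-analytic. Theorem \ref{thm:rays} gives the time-dependent Born--Oppenheimer approximation for every electronic level, almost every initial position and momentum, and all times, whatever the level crossings are.
\end{remark}

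For constant multiplicities, the classical limit of systems is treated in \cite{GMMP,Spohn} by Wigner measures, in \cite{BG,PST} by Egorov theorems, and in \cite{Hag80} by wave packets. The literature on crossings proceeds by type of crossing. Hagedorn \cite{Hag94} classified the generic crossings of minimal multiplicity and propagated Gaussian packets through them. Conical crossings are studied in \cite{FG,CdV,LT}, and crossings of codimension one with smooth eigenprojections in \cite{DFJ,FLR}. These works describe the transitions much more precisely than we do, under assumptions on the local form of the crossing. To our knowledge, no earlier result covers all symbols of finite type, or even all real-analytic symbols. If the whole crossing set is thin, the convergence can be obtained by combining \cite{GMMP} with the avoidance argument of Aizenman \cite{Aiz}. The difficulty lies in crossing sets that are met by a positive proportion of the trajectories.

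We use several ideas from elsewhere. Lemma \ref{lem:models} runs Rellich's diagonalization algorithm \cite{Rel} transversally to a hypersurface. For smooth curves of matrices with finite order of contact, see \cite{AKML}, and for the real-analytic multiparameter theory, see \cite{KP}. The observation that a smooth eigenprojection can replace the gap in the adiabatic theorem goes back to Kato \cite{Kato}; see also \cite{AE}. Classical limits for almost every initial datum were introduced in \cite{AFFGP} for scalar equations with rough potentials. Section \ref{sec:uniq} uses the duality with commuting test functions from \cite{GLMMS,GM}.

\section{Proof strategy}

The crossing points of finite type lie above countably many hypersurfaces. At almost every point of a hypersurface, a smooth function that vanishes is flat along the hypersurface. We deduce that at such points $P$ agrees to infinite order with a smoothly diagonalizable symbol. In general $P$ itself has no continuous eigenprojections in any neighborhood of such a point. However, finite type forces its eigenvalues and eigenprojections to agree with smooth functions in a region that contains, near the point, every curve crossing the hypersurface transversally. This is the content of Section \ref{sec:structure}.

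In Section \ref{sec:flow} we show that all eigenvalues meeting at such a point have the same velocity normal to the hypersurface. A ray therefore arrives either transversally, and then has a unique smooth continuation, or tangentially. The continued flow consists of countably many pieces of smooth Hamiltonian flows, so it preserves measure. Consequently almost no ray arrives tangentially or meets a thin set.

Along a transversal ray the wave packet construction only needs the second-order jets of $\lambda$ and $\Pi$, which are smooth in time (Section \ref{sec:packets}). Superposing wave packets gives weak convergence of the Wigner transform. Both evolutions preserve the $L^2$ norm, so the convergence is strong (Section \ref{sec:wigner}). Under \eqref{Hp}, transport along thin tubes of rays produces enough smooth solutions of the dual equation to prove uniqueness (Section \ref{sec:uniq}).

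\section{Preliminaries}

\subsection{Propagator and Wigner transform}

We abbreviate $\Op=\Op^W_\hbar$ and use the standard Weyl calculus \cite{Zw}, in particular $\Op[a]\Op[b]=\Op[ab+\frac{i\hbar}2\{a,b\}]+O(\hbar^2)$. Let $\mathfrak d$ be the domain of $H_0$.

We recall how the propagator is constructed for fixed $\hbar$. Replace $Q$ by $Q_\rho=\chi(z/\rho)Q$ with a cutoff $\chi$. Then $\Op[Q_\rho]$ is bounded, so there is a unitary propagator $U_\rho$. The oscillator $\mathcal N=1+|x|^2-\hbar^2\Delta$ commutes with $H_0$. By \eqref{eq:growth}, the symbol of $[\mathcal N,\Op[Q_\rho]]$ is $O(\langle z\rangle^2)$ with all derivatives, uniformly in $\rho$. Gronwall's lemma therefore bounds $\mathcal N^2U_\rho\mathcal N^{-2}$. Since $\Op[Q-Q_\rho]\mathcal N^{-2}\to0$, the $U_\rho$ converge strongly to a unitary propagator $U$. Duhamel's formula passes to the limit: for $\Psi\in C^1(\R,\mathcal S(\R^d,\mathfrak d))$,
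\begin{equation}\label{eq:duhamel}
\Psi(t)-U(t,s)\Psi(s)=\frac1{i\hbar}\int_s^tU(t,\tau)\big(i\hbar\partial_\tau-H(\tau)\big)\Psi(\tau)\,d\tau .
\end{equation}

The Wigner transform is defined by $R=(2\pi\hbar)^d\Op[W_\hbar[R]]$. With $\langle\Phi,F\rangle=\int\tr(\Phi^*F)\,dz$, we have
\[
\langle\Phi,W_\hbar[R]\rangle=\Tr(\Op[\Phi]^*R),\qquad\|W_\hbar[R]\|_{L^2}=(2\pi\hbar)^{-d/2}\|R\|_{\mathrm{HS}}.
\]
Hence \eqref{eq:vN} induces a unitary propagator $\cU_\hbar(t,s)$ on $L^2$.

For $\fh=\C^N$ set
\[
\cD\Phi=\partial_t\Phi-\tfrac12\big(\{P,\Phi\}-\{\Phi,P\}\big).
\]
A \emph{weak solution} of \eqref{eq:ML} is a function, or a measure, $F$ with $[P,F]=0$ and
\begin{equation}\label{eq:weak}
\int_0^\infty\langle\cD\Phi(t),F(t)\rangle\,dt+\langle\Phi(0),F^{\ini}\rangle=0
\end{equation}
for all $\Phi\in C_c^\infty([0,\infty)\times\R^{2d})$ with $[P,\Phi]=0$.

\subsection{Local reduction to matrices}

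Let $p=(w_*,\lambda_*)\in\Sigma$. There is a neighborhood $O\times I$ of $p$ such that the spectral projection $\Pi_I(w)$ of $P(w)$ for the interval $I$ has rank $N_p$ and is smooth on $O$, with values in $\mathcal L(\fh,\mathfrak d)$. Shrinking $O$, we find a smooth isometry $\iota(w)\colon\C^{N_p}\to\ran\Pi_I(w)$. Then
\[
M(w)=\iota(w)^*P(w)\iota(w)
\]
is a smooth Hermitian matrix, and $\Delta_p$ is a polynomial in its entries. All these objects can be taken real-analytic if $P$ is.

At a regular point, $\nabla\lambda=\langle u,\nabla Q\,u\rangle$ for any unit eigenvector $u$. By \eqref{eq:growth}, rays therefore satisfy
\begin{equation}\label{eq:speed}
|\dot z|\le C\langle z\rangle,\qquad|\dot\lambda|\le C\langle z\rangle^2 .
\end{equation}
On bounded time intervals, rays starting in a compact set remain in a compact set and are uniformly Lipschitz.

\begin{lemma}\label{lem:flat}
The set of points where a smooth function $f$ vanishes without being flat is contained in countably many smooth hypersurfaces. They are real-analytic if $f$ is.
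\end{lemma}
\begin{proof}
Such a point belongs to $\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\ne0\}$ for some $\alpha$.
\end{proof}

\section{Structure of the crossing set}\label{sec:structure}

\subsection{Formal diagonalization along a hypersurface}

In this subsection $w=(y,w')\in\R\times\R^{n-1}$ are arbitrary local coordinates. A \emph{model} is a matrix function $\tilde M=\sum_{j}\tilde\lambda_j\tilde\pi_j$ on an open set, where the $\tilde\pi_j\neq0$ are smooth mutually orthogonal projections with sum $1$, and the $\tilde\lambda_j$ are smooth real functions satisfying \eqref{eq:contact}.

\begin{lemma}\label{lem:models}
Let $M$ be a smooth Hermitian $N\times N$ matrix function on an open set $O$. There is a countable family of models with the following property. For $\cH^{n-1}$-almost every $w_*\in O\cap\{y=0\}$, one of these models $\tilde M$ is defined near $w_*$, and $M-\tilde M$ is flat at $w_*$. If $M$ is real-analytic, the models can be taken real-analytic.
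\end{lemma}

\begin{proof}
We argue by induction on $N$, the case $N=1$ being trivial. We may assume $O=(-\delta,\delta)\times O'$. Let $\tau=\frac1N\tr M$, and write Taylor's formula in $y$ as
\[
M-\tau=\sum_{l<k}y^lM_l(w')+y^kR_k(y,w'),\qquad R_k(0,w')=M_k(w').
\]
All matrices on the right are smooth, Hermitian and traceless. By Lemma \ref{lem:flat}, for almost every $w_*'$, each $M_l$ that vanishes at $w'_*$ is flat there. Fix such a point $w_*=(0,w_*')$.

If all $M_l(w_*')$ vanish, then $M-\tau$ is flat at $w_*$ and we take $\tilde M=\tau$. Otherwise let $k$ be the first index with $M_k(w_*')\neq0$. Then $M-\tau-y^kR_k$ is flat at $w_*$. The matrix $R_k(w_*)$ is nonzero and traceless, so it is not scalar.

The open set where $R_k$ is not scalar is a countable union of open sets on each of which
\[
R_k=V(R'\oplus R'')V^*,
\]
with $V$ smooth and unitary, and with blocks $R'$, $R''$ of size less than $N$ and with disjoint spectra. These sets and blocks do not depend on $w_*$. Apply the induction hypothesis to all the blocks. After discarding countably many null sets, there are models $\tilde R'$, $\tilde R''$ that agree with $R'$, $R''$ to infinite order at $w_*$. Their spectra are disjoint at $w_*$. On the open set where their spectra are disjoint,
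\[
\tilde M=\tau+y^kV(\tilde R'\oplus\tilde R'')V^*
\]
is a model, and $M-\tilde M$ is flat at $w_*$. Only countably many models arise in this way, and every step preserves real-analyticity.
\end{proof}

\subsection{Charts}

\begin{definition}
A \emph{chart} consists of an open set $O\subset\R^n$ and an interval $I$ for which $\Pi_I$ is smooth, a smooth function $y$ on $O$ with $\nabla y\ne0$, a compact set $K\subset\{y=0\}$, smooth functions $\lambda_1,\dots,\lambda_r$ satisfying \eqref{eq:contact}, and smooth mutually orthogonal projections $\Pi_1,\dots,\Pi_r\neq0$ with sum $\Pi_I$, such that for some $c>0$
\begin{equation}\label{eq:chart}
P\Pi_j=\lambda_j\Pi_j\qquad\text{on }G=\{w\in O:\ \dist(w,K)^2<c|y(w)|\}.
\end{equation}
The chart \emph{covers} $(w,\lambda)\in\Sigma$ if $w\in K$ and $\lambda\in I$. It is \emph{exact} if $P\Pi_j=\lambda_j\Pi_j$ on all of $O$.
\end{definition}

The set $G$ is open and does not meet $\{y=0\}$. Above $G$ the eigenvalues of $P$ in $I$ are the $\lambda_j$, and they are regular. Since $K\subset\overline G$, the function $(P-\lambda_j)\Pi_j$ is flat on $K$.

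\begin{proposition}\label{prop:charts}
Under \eqref{H}, countably many charts cover all crossing points outside a thin set. Under \eqref{Hp} these charts can be taken exact. Every real-analytic symbol satisfies \eqref{Hp}.
\end{proposition}

\begin{proof}
\underline{Localization.} Let $p$ be a crossing point of finite type, with $r$ as in \eqref{eq:Delta}. Choose $O\times I$ so small that on $O$ the matrix $M$ has at most $r$ distinct eigenvalues and $\Delta=\Delta_p$ is nowhere flat. Countably many such sets cover all crossing points of finite type, so it is enough to treat one.

Where $\Delta\ne0$, the matrix $M$ has exactly $r$ distinct eigenvalues. None of them can split nearby, so they are regular. By Lemma \ref{lem:flat}, the crossing points in $O\times I$ thus lie above countably many hypersurfaces. We work on one of them, in coordinates in which it is $\{y=0\}$.

For each model $\tilde M$ of Lemma \ref{lem:models}, the points of $\{y=0\}$ at which $M-\tilde M$ is flat form a countable union of compact sets. These compact sets cover almost all of the hypersurface. It remains to turn one such nonempty set $K$, with its model, into a chart.

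\medskip
\underline{The model has exactly $r$ eigenvalues.} Let $\tilde r$ be the number of the $\tilde\lambda_j$, and let $w_*\in K$. If $\tilde r<r$, the polynomial defining $\Delta$ vanishes identically on $\tilde M$. Then $\Delta$ is flat at $w_*$, which is excluded. On the other hand, let $m=\max m_{jk}$. Along the $y$-axis through $w_*$, the $\tilde\lambda_j$ are separated by at least $c|y|^m$, while $M-\tilde M=O(|y|^\infty)$. So $M$ has at least $\tilde r$ distinct eigenvalues there for small $y\neq0$, and $\tilde r\le r$.

\medskip
\underline{Correction of the model.} Let $\varrho(w')$ be a regularized distance to $K$ in $\R^{n-1}$ \cite[Ch.~VI]{Stein}. It is comparable to $\dist(w',K)$, smooth off $K$, and satisfies $|\partial^\alpha\varrho|\le C_\alpha\varrho^{1-|\alpha|}$. Let $\theta_0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $y\ne0$ put
\[
\theta=\theta_0(\varrho^2/|y|),\qquad \hat M=\tilde M+\theta\,(M-\tilde M).
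\]
Each derivative of $\theta$ is bounded by a negative power of $|y|$. On the support of $\theta$ we have $\dist(w,K)\le C|y|^{1/2}$, so all derivatives of $M-\tilde M$ are $O(|y|^\infty)$ there. Thus $\hat M-\tilde M=O(|y|^\infty)$ with all derivatives, uniformly near $K$.

For $w$ near $K$ with $y\neq0$, take disjoint discs of radius $c'|y|^m$ around the $\tilde\lambda_j$. Let $\hat\pi_j$ be the Riesz projection of $\hat M$ for the $j$th disc. On the boundary circles, the resolvents of $\hat M$ and $\tilde M$ and their derivatives are bounded by negative powers of $|y|$. The resolvent identity gives $\hat\pi_j-\tilde\pi_j=O(|y|^\infty)$ with all derivatives. Hence $\hat\pi_j$ extends smoothly across $\{y=0\}$, and so does
\[
\lambda_j=\frac{\tr(\hat M\hat\pi_j)}{\tr\hat\pi_j}=\tilde\lambda_j+O(|y|^\infty).
\]
The $\lambda_j$ satisfy \eqref{eq:contact} near $K$.

Where $\theta=1$ we have $\hat M=M$. This matrix has at most $r$ distinct eigenvalues, and at least one in each of the $r$ discs. So it has exactly one in each, and $M\hat\pi_j=\lambda_j\hat\pi_j$. Setting $\Pi_j=\iota\hat\pi_j\iota^*$ and shrinking $O$ to a neighborhood of $K$, we obtain a chart.

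\medskip
\underline{Exact charts.} Near a smooth crossing point, all crossing points lie above $\{y=0\}$, and the definition provides an exact chart for any compact part of this hypersurface. Countably many of these charts cover all smooth crossing points.

Finally, let $P$ be real-analytic. Each $\Delta_p$ is real-analytic and, by the definition of $r$, does not vanish identically. So all points are of finite type. The hypersurfaces, coordinates and models above can be taken real-analytic, and then flatness of $M-\tilde M$ at $w_*$ means $M=\tilde M$ near $w_*$. The crossing points above such $w_*$ are smooth, and the others form a thin set.
\end{proof}

\begin{corollary}\label{cor:ordinary}
Under \eqref{H}, all but countably many times are ordinary. If $P$ does not depend on $t$, all times are ordinary.
\end{corollary}
\begin{proof}
The projection of the crossing set to $\R^n$ has $\sigma$-finite $\cH^{n-1}$ measure. So only countably many of its disjoint time slices can have positive measure. If $P$ does not depend on $t$, all slices are the same.
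\end{proof}

\section{The classical flow}\label{sec:flow}

We assume \eqref{H} and fix a countable family of charts as in Proposition \ref{prop:charts}.

\subsection{Continuation through a crossing}

In a chart, define the self-adjoint operator $\cV=\partial_ty-\{Q,y\}$. Along a ray, at regular times,
\begin{equation}\label{eq:ydot}
\frac d{dt}y=\partial_ty-\{\lambda,y\}=\langle u,\cV u\rangle
\end{equation}
for any unit eigenvector $u$ for $\lambda$.

\begin{lemma}\label{lem:normal}
Let the chart cover $p=(w_*,\lambda_*)$, and let $\Pi_*$ be the eigenprojection of $P(w_*)$ for $\lambda_*$. There is a number $\nu(p)$ such that
\begin{equation}\label{eq:normal}
\Pi_*\cV(w_*)\Pi_*=\nu(p)\Pi_* .
\end{equation}
Consequently, \eqref{eq:ydot} tends to $\nu(p)$ as a regular point tends to $p$.
\end{lemma}

\begin{proof}
Let $\mathcal J=\{j:\lambda_j(w_*)=\lambda_*\}$, so that $\Pi_*=\sum_{j\in\mathcal J}\Pi_j(w_*)$. For $j\in\mathcal J$, differentiate $(P-\lambda_j)\Pi_j$ at $w_*$, where it is flat, and multiply on the left by $\Pi_*$. This gives $\Pi_*(\nabla Q)\Pi_j=(\nabla\lambda_j)\Pi_j$. Hence
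\[
\Pi_*\cV\Pi_*=\sum_{j\in\mathcal J}\big(\partial_ty-\{\lambda_j,y\}\big)\Pi_j\qquad\text{at }w_* .
\]
For distinct $j,k\in\mathcal J$ we have $m_{jk}\ge1$ in \eqref{eq:contact}, so $\nabla\lambda_j-\nabla\lambda_k$ is a multiple of $\nabla y$ at $w_*$. Since $\{y,y\}=0$, all coefficients in the sum are equal. This proves \eqref{eq:normal}. The last claim follows because the distance from $u$ to $\ran\Pi_*$ tends to zero.
\end{proof}

We call a crossing point $p$ \emph{transversal} if some chart covers it with $\nu(p)\ne0$. A ray is \emph{admissible} if all its crossing points are transversal.

\begin{lemma}\label{lem:cont}
Let a ray on $(t_1,t_*)$ converge to a transversal point $p$ as $t\uparrow t_*$, and fix a chart with $\nu(p)\neq0$. The ray extends beyond $t_*$ as a ray, and the extension is unique near $t_*$. For some $j$ and all $t$ near $t_*$, it is an integral curve of the smooth Hamiltonian $\lambda_j$, with $\lambda(t)=\lambda_j(w(t))$, and $w(t)\in G$ for $t\neq t_*$. The same holds with time reversed.
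\end{lemma}

\begin{proof}
By Lemma \ref{lem:normal} and \eqref{eq:speed},
\[
|y(w(t))|\ge\tfrac12|\nu(p)|\,|t-t_*|,\qquad\dist(w(t),K)\le C|t-t_*|
\]
for $t$ near $t_*$. So $w(t)\in G$. The $\lambda_j$ are distinct on $G$, hence $\lambda(t)=\lambda_j(w(t))$ for one fixed $j$, and $z(t)$ is an integral curve of $\lambda_j$. Continue this integral curve beyond $t_*$. It crosses $\{y=0\}$ at $w_*\in K$ with $\dot y=\nu(p)\ne0$, so it enters $G$ again. It is therefore a ray.

Let $(w'(t),\lambda'(t))$ be another extension. The same argument shows that for $t>t_*$ it is an integral curve of some $\lambda_k$, with $\lambda'(t)=\lambda_k(w'(t))$. Both extensions are smooth and they coincide for $t\le t_*$, so they agree to infinite order at $t_*$. Thus $(\lambda_k-\lambda_j)(w(t))$ is flat at $t_*$. By \eqref{eq:contact} and $\nu(p)\neq0$, this forces $k=j$, and the extensions coincide.
\end{proof}

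Every regular point therefore lies on a maximal admissible ray. Any other ray through that point coincides with it as long as both are defined.

\subsection{Preservation of measure}

Let $D_{s,t}\subset\Sigma_s$ be the set of points whose admissible ray exists up to time $t$ and is regular at time $t$.

\begin{lemma}\label{lem:measure}
The set $D_{s,t}$ is Borel, and the rays define a measure-preserving Borel bijection $D_{s,t}\to D_{t,s}$. Moreover, given a null set $E\subset\R^{2d}$, the points of $\Sigma_s$ whose admissible ray exists at time $t$ and has $z(t)\in E$ form a null set.
\end{lemma}

\begin{proof}
Cover the regular part of $\Sigma$ by countably many graphs of smooth eigenvalues. An admissible ray on $[s,t]$ has finitely many crossing times. We can therefore cut $[s,t]$ at finitely many rational, regular times so that on each piece the ray is of one of two kinds:
\begin{enumerate}
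\item[(i)] an integral curve of the eigenvalue of one of the graphs;
\item[(ii)] an integral curve of a function $\lambda_j$ of a chart, which crosses $\{y=0\}$ once, transversally and at a point of $K$, and lies in $G$ at all other times.
\end{enumerate}
The first and last pieces can be taken of kind (i). Call the list of cutting times and Hamiltonians an \emph{itinerary}. There are countably many itineraries.

Fix one. The composition $\Psi$ of the corresponding Hamiltonian flows is a volume-preserving diffeomorphism between open subsets of $\R^{2d}$. Consider the initial points for which each piece has the listed properties, and for which consecutive Hamiltonians take the same value at each cutting time. They form a Borel set. At a cutting time the point of $\Sigma$ is regular, so the two Hamiltonians agree near it. The concatenated curve is therefore the admissible ray.

Thus $D_{s,t}$ is a countable union of Borel sets, on each of which the flow is a volume-preserving diffeomorphism from one graph to another. We can make these sets disjoint. By uniqueness in both time directions, the flow is a bijection onto $D_{t,s}$, so it preserves measure.

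For the last claim, use itineraries on slightly longer intervals with rational endpoint. For each of them, $z(t)$ is again the image of the initial point under a diffeomorphism.
\end{proof}

\subsection{Almost every ray is global}

\begin{proposition}\label{prop:global}
For $\mu_s$-almost every point of $\Sigma_s$, the admissible ray is defined for all times.
\end{proposition}

\begin{proof}
We treat forward times. Let $T_*$ be the endpoint of the maximal admissible ray, which is a Borel function of the initial point by Lemma \ref{lem:measure}. It suffices to consider the set $E$ of initial points in a fixed compact set for which $s+\delta\le T_*\le T$, where $\delta>0$ and $T$ are fixed.

These rays remain in a compact part of $\Sigma$, in which the number of points above any $w$ is bounded. Lemma \ref{lem:measure} and Fubini's theorem give, for every Borel set $B\subset\R^n$,
\begin{equation}\label{eq:time}
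\int_E\big|\{t\in[s,T_*):\ w(t)\in B\}\big|\,d\mu_s\le C|B| .
\end{equation}
By \eqref{eq:speed}, each ray has a limit $p=(w_*,\lambda_*)$ as $t\uparrow T_*$. This limit is neither regular nor transversal, since otherwise the ray would extend. Two cases remain.

\medskip
\underline{No chart covers $p$.} Then $w_*$ belongs to a fixed $\cH^{n-1}$-null set. Given $\eta>0$, cover this set by balls $B_i$ of radii $\rho_i<\delta$ with $\sum\rho_i^{n-1}<\eta$. A ray that ends in $B_i$ spends the time interval $[T_*-\rho_i,T_*)$ in the concentric ball of radius $C\rho_i$. By \eqref{eq:time}, the initial points of these rays have measure at most $C\rho_i^{n-1}$. The total is at most $C\eta$.

\medskip
\underline{A chart covers $p$ and $\nu(p)=0$.} There are countably many charts, so we may fix one. By Lemma \ref{lem:normal}, $y(w(t))=o(T_*-t)$. Given $\eta>0$, let $E_\rho$ be the set of initial points of these rays for which
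\[
|y(w(t))|\le\eta(T_*-t)\qquad\text{on }[T_*-\rho,T_*).
\]
For small $\rho$, such a ray spends time $\rho$ in the part of $\{|y|\le\eta\rho\}$ near $K$, which has volume at most $C\eta\rho$. So $\mu_s(E_\rho)\le C\eta$ by \eqref{eq:time}. As $\rho\downarrow0$, the sets $E_\rho$ increase to the whole set under consideration, which therefore has measure at most $C\eta$.

\medskip
In both cases $\eta$ is arbitrary, so $\mu_s(E)=0$.
\end{proof}

Part 1 of Theorem \ref{thm:rays} now follows from Proposition \ref{prop:global} and Lemma \ref{lem:cont}. Near a crossing time, the smooth extensions of $\Pi$, $\nabla^2_z\lambda$ and $\cG$ are computed from the functions $\lambda_j$, $\Pi_j$ of the chart.

If $s$ and $t$ are ordinary, the last claim of Lemma \ref{lem:measure} shows that almost every ray is regular at time $t$. So $D_{s,t}$ has full measure, and by symmetry so has $D_{t,s}$. This proves the final assertion of Theorem \ref{thm:rays}.

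\section{Propagation of wave packets}\label{sec:packets}

We prove \eqref{eq:packet} for an admissible ray. Near each of its points we have smooth functions $\lambda$ and $\Pi$, given by a regular eigenvalue or by a chart. Their derivatives of all orders along the ray are smooth functions of $t$. With $B=P-\lambda$, the products $B\Pi$ and $\Pi B$ vanish to infinite order on the ray.

\medskip
\underline{The polarization.} Differentiating $\Pi B=0$ gives $\Pi\,\partial B=-\partial\Pi\,B$ on the ray. Hence
\begin{equation}\label{eq:Gamma}
\Gamma:=\tfrac12\Pi\{B,\Pi\}\Pi=-\tfrac12\Pi\big(\partial_x\Pi\cdot B\,\partial_\xi\Pi-\partial_\xi\Pi\cdot B\,\partial_x\Pi\big)\Pi
\end{equation}
is skew-adjoint, and so is $\cG=[\dot\Pi,\Pi]+\Gamma$. Since $[\cG,\Pi]=\dot\Pi$, equation \eqref{eq:pol} maps $\ran\Pi(s)$ unitarily onto $\ran\Pi(t)$. Put
\[
e(t)=i\dot u-\tfrac i2\{B,\Pi\}u .
\]
This is a smooth function of $t$. Since $\Pi\dot\Pi\Pi=0$, we have $\Pi\dot u=\Gamma u$, and therefore $\Pi e=0$.

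\medskip
\underline{Rescaling.} Let $\Psi=e^{iS/\hbar}\cT_{z(t)}v$, and let $\zeta$ be the phase space variable of the profile $v$. By Hamilton's equations and the definition of $S$,
\[
(i\hbar\partial_t-H)\Psi=e^{iS/\hbar}\cT_{z(t)}\Big(i\hbar\partial_t+\lambda+\sqrt\hbar\,\Op^W_1[\nabla_z\lambda\cdot\zeta]-\Op^W_1\big[P(t,z(t)+\sqrt\hbar\zeta)\big]\Big)v .
\]
Let $B^{(k)}$ and $\Pi^{(k)}$ be the $\Op^W_1$-quantizations of the terms of degree $k$ in the Taylor expansions in $z$ of $B$ and $\Pi$ at $(t,z(t))$. Let $\Lambda=\frac12\Op_1^W[\nabla_z^2\lambda\,\zeta\cdot\zeta]$. By \eqref{eq:growth}, the operator in parentheses equals
\begin{equation}\label{eq:rescaled}
i\hbar\partial_t-\hbar\Lambda-\big(B^{(0)}+\sqrt\hbar B^{(1)}+\hbar B^{(2)}\big)+O(\hbar^{3/2}),
\end{equation}
where the remainder is understood as a map from $\mathcal S(\R^d,\fh)$ to $L^2(\R^d,\fh)$.

The Taylor polynomial of $B\Pi$ vanishes. The composition formula for two linear symbols thus gives
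\begin{equation}\label{eq:product}
\big(B^{(0)}+\sqrt\hbar B^{(1)}+\hbar B^{(2)}\big)\big(\Pi^{(0)}+\sqrt\hbar\Pi^{(1)}+\hbar\Pi^{(2)}\big)=\tfrac{i\hbar}2\{B,\Pi\}+O(\hbar^{3/2}).
\end{equation}

\medskip
\underline{The corrector.} At regular times $B^{(0)}$ is invertible on $\ran(1-\Pi)$. Near a crossing time $t_*$ the ray lies in $G$, so the inverse is
\[
\sum_{k\ne j}(\lambda_k-\lambda_j)^{-1}\Pi_k+\text{a smooth function of }t.
\]
By \eqref{eq:contact} and transversality, it is $O(|t-t_*|^{-m})$, and its derivative is $O(|t-t_*|^{-m-1})$.

For $0<\delta\le1$, let $\chi_\delta(t)$ vanish within distance $\delta$ of the finitely many crossing times in $J$, equal $1$ at distance more than $2\delta$ from them, and satisfy $|\chi_\delta'|\le C/\delta$. Set
\[
v=\big(\Pi^{(0)}+\sqrt\hbar\Pi^{(1)}+\hbar\Pi^{(2)}\big)(gu)+\hbar\chi_\delta\,g\,(B^{(0)})^{-1}e .
\]
The function $g$ remains in the Schwartz class and solves $i\partial_tg=\Lambda g$. By \eqref{eq:product}, applying \eqref{eq:rescaled} to $v$ yields
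\[
\hbar(1-\chi_\delta)\,g\,e+O\big(\hbar^{3/2}\delta^{-m}+\hbar^2\delta^{-m-1}\big).
\]
Moreover, $v=gu+O(\sqrt\hbar+\hbar\delta^{-m})$. By \eqref{eq:duhamel}, the left-hand side of \eqref{eq:packet} is at most
\[
C\big(\delta+\sqrt\hbar\,\delta^{-m}+\hbar\,\delta^{-m-1}\big).
\]
The choice $\delta=\hbar^{1/(2m+2)}$ completes the proof of Theorem \ref{thm:rays}.\qed

\section{Convergence of the Wigner transform}\label{sec:wigner}

For ordinary $t$, the space $\cK_t$ is the space of $\mu_t$-square-integrable functions on $\Sigma_t$ with values in the operators on the eigenspaces. The solution operator of \eqref{eq:pol} is unitary between eigenspaces, and it is a Borel function of the initial point because it is smooth on each itinerary. By Theorem \ref{thm:rays}, $\cU(t,s)\colon\cK_s\to\cK_t$ is therefore unitary, with inverse $\cU(s,t)$.

\begin{proposition}\label{prop:strong}
If $s,t$ are ordinary and $F\in\cK_s$, then $\cU_\hbar(t,s)F\to\cU(t,s)F$ strongly in $L^2$.
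\end{proposition}

\begin{proof}
Both maps are isometric, so it suffices to treat a set of $F$ with dense span. We take $F(z)=f(z)|u_z\rangle\langle u_z|$, where $u_z$ is a smooth unit eigenvector on one of the graphs forming $\Sigma_s$, and $f$ is continuous with compact support in the base of that graph.

Let $g_0=\pi^{-d/4}e^{-|\cdot|^2/2}$ and $\psi_z=\cT_z(g_0u_z)$. The Wigner transform $F_\hbar$ of the Toeplitz operator $\int f(z)|\psi_z\rangle\langle\psi_z|\,dz$ is the convolution of $F$ with a Gaussian of width $\sqrt\hbar$. Hence $F_\hbar\to F$ in $L^2$. For a smooth, compactly supported $\Phi$,
\[
\langle\Phi,\cU_\hbar(t,s)F_\hbar\rangle=\int f(z)\,\big\langle U(t,s)\psi_z,\Op[\Phi]^*U(t,s)\psi_z\big\rangle\,dz .
\]
The inner product is uniformly bounded by the Calder\'on--Vaillancourt theorem. By \eqref{eq:packet}, it converges for almost every $z$ to $\langle u(t),\Phi(z(t))^*u(t)\rangle$. Dominated convergence and preservation of measure give
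\[
\langle\Phi,\cU_\hbar(t,s)F_\hbar\rangle\to\int f(z)\langle u(t),\Phi(z(t))^*u(t)\rangle\,dz=\langle\Phi,\cU(t,s)F\rangle .
\]
Thus $\cU_\hbar(t,s)F\rightharpoonup\cU(t,s)F$. Both sides have norm $\|F\|_{L^2}$, so the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wigner}]
Part 1 follows from Proposition \ref{prop:strong} and the unitarity of $\cU_\hbar$.

For part 2, let $t$ be ordinary and $\Phi\in\cK_t$. Applying Proposition \ref{prop:strong} from time $t$ to time $0$, we get
\[
\langle\Phi,W_\hbar(t)\rangle=\langle\cU_\hbar(0,t)\Phi,W_\hbar(0)\rangle\to\langle\cU(0,t)\Phi,F^{\ini}\rangle=\langle\Phi,F(t)\rangle .
\]
So $\EE_tW_\hbar(t)\rightharpoonup F(t)$. By dominated convergence, every weak-$*$ limit point $F'$ of $W_\hbar$ satisfies $\EE_tF'(t)=F(t)$ for almost every $t$.

Now take $\Phi=\varphi(w)|e\rangle\langle e'|$ with $\varphi\in C_c^\infty(\R^n)$ and $e,e'\in\mathfrak d$. The Weyl calculus gives
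\begin{equation}\label{eq:moyal}
\partial_t\Op[\Phi]+\tfrac i\hbar[H,\Op[\Phi]]=\Op\Big[\tfrac i\hbar[P,\Phi]+\cD\Phi+\hbar r_\hbar\Big].
\end{equation}
Here $r_\hbar$ is bounded in $L^2$ and $\Op[r_\hbar]$ is bounded in operator norm, uniformly in $\hbar$. Pair \eqref{eq:moyal} with $R(t)$, integrate in time and multiply by $\hbar$. In the limit we find $\int\langle[P,\Phi],F'\rangle\,dt=0$. Letting $e,e'$ run through a countable dense subset of $\mathfrak d$ shows that $F'(w)$ commutes with $P(w)$ for almost every $w$. Hence $F'(t)=\EE_tF'(t)=F(t)$.

If $\fh=\C^N$, then \eqref{eq:moyal} holds for all smooth, compactly supported $\Phi$. Taking $\Phi$ with $[P,\Phi]=0$ and passing to the limit gives \eqref{eq:weak}.
\end{proof}

\section{Wellposedness of the matrix Liouville equation}\label{sec:uniq}

In this section we prove Theorem \ref{thm:analytic}. Its first assertion is contained in Proposition \ref{prop:charts}. We now assume $\fh=\C^N$ and \eqref{Hp}, and we use exact charts.

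\subsection{Solutions of the dual equation}

\begin{lemma}\label{lem:blocks}
Let $\lambda$ and an orthogonal projection $\Pi$ be smooth on an open set, with $P\Pi=\lambda\Pi$, and let $\Pi'=1-\Pi$. If $\Phi=\Pi\Phi\Pi$ is smooth and $\dot\Phi=\partial_t\Phi-\{\lambda,\Phi\}$, then
\[
\Pi(\cD\Phi)\Pi=\Pi\big(\dot\Phi-[\cG,\Phi]\big)\Pi,\qquad\Pi'(\cD\Phi)\Pi'=\tfrac12[P,Y],
\]
where $Y=\partial_x\Pi\cdot\Phi\,\partial_\xi\Pi-\partial_\xi\Pi\cdot\Phi\,\partial_x\Pi$.
\end{lemma}

\begin{proof}
With $B=P-\lambda$ we have $\cD\Phi=\dot\Phi-\frac12(\{B,\Phi\}-\{\Phi,B\})$. Differentiating $B\Pi=\Pi B=0$ and $\Pi'\Phi=\Phi\Pi'=0$ gives
\[
\partial B\,\Pi=-B\,\partial\Pi,\qquad\Pi\,\partial B=-\partial\Pi\,B,\qquad\Pi'\partial\Phi=\partial\Pi\,\Phi,\qquad\partial\Phi\,\Pi'=\Phi\,\partial\Pi .
\]
In particular $\Pi\,\partial B\,\Pi=0$ and $\Pi'\partial\Phi\,\Pi'=0$. With $\Gamma$ as in \eqref{eq:Gamma}, it follows that
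\[
\Pi\{B,\Phi\}\Pi=2\Gamma\Phi,\quad\Pi\{\Phi,B\}\Pi=2\Phi\Gamma,\quad\Pi'\{B,\Phi\}\Pi'=-BY,\quad\Pi'\{\Phi,B\}\Pi'=-YB .
\]
Since $\Pi[[\dot\Pi,\Pi],\Phi]\Pi=0$, both identities follow.
\end{proof}

Fix $T>0$ and an admissible ray on $[0,T]$ that starts at a regular point. Because the charts are exact, the pair $(\lambda,\Pi)$ extends to a smooth solution of $P\Pi=\lambda\Pi$ on a neighborhood of the ray in $\R^n$. A \emph{tube} is the set of integral curves of $\lambda$ issued from a small neighborhood of $z(0)$. We take it so small that these curves meet crossing points only on the hypersurfaces $\{y=0\}$ of the charts used by the central ray, and transversally. They are then rays. By Proposition \ref{prop:global}, countably many tubes suffice to cover almost all of $\Sigma_0$.

Let $\Phi(0)=\Pi\Phi(0)\Pi$ be smooth and compactly supported in the initial section of a tube, and solve $\dot\Phi=[\cG,\Phi]$ along its curves. The resulting \emph{tube function} $\Phi=\Pi\Phi\Pi$ is smooth, is compactly supported in $z$, and commutes with $P$. By the uniqueness of rays, $\Phi(t)=\cU(t,0)\Phi(0)$ for ordinary $t$.

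By Lemma \ref{lem:blocks}, $\tr((\cD\Phi)^*X)=0$ for every matrix $X$ that commutes with both $P$ and $\Pi$. Suppose that a weak solution $F$ commutes with $\Pi$ in the tube. Testing \eqref{eq:weak} with $\varphi(t)\Phi$, for $\varphi\in C_c^\infty([0,T))$, then gives
\begin{equation}\label{eq:dual}
\langle\Phi(t),F(t)\rangle=\langle\Phi(0),F^{\ini}\rangle\qquad\text{for almost every }t\in(0,T).
\end{equation}
Away from the hypersurfaces $\{y=0\}$, the projection $\Pi$ is a spectral projection of $P$. So the commutation with $\Pi$ is automatic there.

\subsection{Uniqueness in \texorpdfstring{$L^2$}{L2}}

Existence follows from Theorem \ref{thm:wigner}, whose proof applies to any data in $L^2$. Let $F\in L^\infty((0,\infty),L^2)$ be a weak solution. Hypersurfaces are null sets, so \eqref{eq:dual} holds for all tube functions. Choose countably many of them whose initial values span a dense subspace of $\cK_0$. Then $\cU(t,0)^*F(t)=F^{\ini}$ for almost every $t<T$. Since $T$ is arbitrary, part 1 of Theorem \ref{thm:analytic} is proved.

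\subsection{General states}

Let $R^{\ini}$ be as in part 2. Along a subsequence, $W_\hbar$ converges to $F(t,dz)\,dt$, where $F(t)$ is a nonnegative matrix-valued measure with $\int\tr F(t)\le1$ \cite{GMMP,LP}. Since $\Tr R=1$ and the remainder in \eqref{eq:moyal} is bounded in operator norm, the argument of Section \ref{sec:wigner} shows that $[P,F]=0$ and that \eqref{eq:weak} holds. It remains to identify $F$.

\medskip
\underline{Transversal crossings carry no mass.} Let $p=(w_*,\lambda_*)$ be a crossing point of the central ray of a tube. For $w$ near $w_*$, let $\Pi_*(w)$ be the spectral projection for the eigenvalues near $\lambda_*$. It commutes with $F$. By \eqref{eq:normal}, $\Pi_*\cV\Pi_*$ is definite on $\ran\Pi_*$ in a neighborhood of $w_*$.

Let $\varphi\ge0$ be a test function supported in this neighborhood, and let $h\in C_c^\infty(\R)$ satisfy $h'(0)=1$. The function $\Phi_\delta=\delta h(y/\delta)\varphi\,\Pi_*$ commutes with $P$, and
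\[
\cD\Phi_\delta=\tfrac12h'(y/\delta)\,\varphi\,(\cV\Pi_*+\Pi_*\cV)+O(\delta).
\]
Letting $\delta\to0$ in \eqref{eq:weak} yields
\[
\int_{\{y=0\}}\varphi\,\tr\big(\Pi_*\cV\Pi_*\,F\big)=0 .
\]
Since $F\ge0$, the measure $\Pi_*F$ vanishes on $\{y=0\}$ near $w_*$. As $\Pi\le\Pi_*$, we get $\Pi F=F\Pi=0$ there. Thus $F$ commutes with $\Pi$ in every sufficiently small tube, and \eqref{eq:dual} holds. The required size of the tube does not depend on $F$.

\medskip
\underline{Identification.} Let $F_*(t)=\cU(t,0)\EE_0F^{\ini}$. By the definition of $\cU$, this function also satisfies \eqref{eq:dual}. Take countably many small tubes covering almost all of $\Sigma_0$, and in each of them a countable set of initial values $\Phi(0)$ that is dense in the uniform norm.

For almost every $t<T$ we conclude that the blocks $\Pi F(t)\Pi$ and $\Pi F_*(t)\Pi$ agree on the open subset of $\Sigma_t$ reached by these tubes. The blocks of $F_*(t)$ on this subset have total mass $\int\tr F^{\ini}=1$. The measure $F(t)$ is the sum of its blocks, which are nonnegative, and its total mass is at most $1$. So it has no further part, and $F(t)=F_*(t)$.

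The limit does not depend on the subsequence. This completes the proof of Theorem \ref{thm:analytic}.\qed

\appendix
\section{A counterexample with contact of infinite order}

We denote the Pauli matrices by $\sigma_k$ and the standard basis of $\C^2$ by $e_1,e_2$.

\begin{proposition}\label{prop:counter}
Let $d=1$. There is a real symmetric $2\times2$ matrix function $V(x)$, bounded with all its derivatives, such that the symbol $P=\xi+V(x)$ has crossings only above $\{x=0\}$ and the following holds. There are density operators whose Wigner transforms converge strongly in $L^2$ to some $F^{\ini}\in\cK_0$, but for which $W_\hbar(t)$ has no limit as a distribution for any large $t$.
\end{proposition}

\begin{proof}
We take $V=f(\cos\vartheta\,\sigma_3+\sin\vartheta\,\sigma_1)$ with $f>0$ for $x\neq0$. On $x\le0$, let $\vartheta=0$ and let $f$ be bounded with all its derivatives and flat at $0$. On $x>0$, consider the adjacent intervals
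\[
J_k=[2^{-2k-1},2^{-2k}]\quad(k\ge0),\qquad L_k=[2^{-2k},2^{-2k+1}]\quad(k\ge1).
\]
Let $\vartheta$ be smooth on $(0,\infty)$, with $\vartheta=0$ on $[1,\infty)$ and $\vartheta=k\pi$ on $L_k$. Let $f=\varepsilon_0=1$ on $[\frac12,\infty)$ and $f=\varepsilon_k$ on $J_k$. On $L_k$, interpolate monotonically between $\varepsilon_k$ and $\varepsilon_{k-1}$ with a fixed cutoff. If $\varepsilon_k$ decreases fast enough, then $V$ is smooth and flat at $0$.

Let $Z$ be a unitary solution of $i\hbar Z'=VZ$. The solution of the Schr\"odinger equation is
\begin{equation}\label{eq:explicit}
\psi(t,x)=Z(x)Z(x-t)^{-1}\psi(0,x-t).
\end{equation}
On $x\le0$, on $x\ge1$ and on each $L_k$, the matrix $V$ is diagonal. There the equation for $Z$ preserves the two eigenspaces exactly.

Suppose that $\varepsilon_0,\dots,\varepsilon_{k-1}$ have been chosen. By the adiabatic theorem \cite{Kato}, there is $\hbar_k<1/k$ such that for $\hbar=\hbar_k$ the equation for $Z$ preserves the upper and lower eigenspaces on $J_0,\dots,J_{k-1}$, up to a total error $1/k$. Then choose $\varepsilon_k\le\hbar_k/k$, small enough for smoothness.

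For $\hbar=\hbar_k$ we have $\hbar^{-1}\int_0^{2^{-2k}}|V|\le1/k$. A solution proportional to $e_1$ on $x<0$ therefore reaches $L_k$ proportional to $e_1$, up to $O(1/k)$. On $L_k$, the vector $e_1$ is the upper eigenvector if $k$ is even and the lower one if $k$ is odd. On $x\ge1$, where $V=\sigma_3$, the solution is thus proportional to $e_1$ for even $k$ and to $e_2$ for odd $k$, up to $O(1/k)$.

Let $R^{\ini}$ be the Toeplitz operator with symbol $F^{\ini}=f_0|e_1\rangle\langle e_1|$, where $f_0$ is a smooth probability density with compact support in $\{x<0\}$. Then $W_\hbar(0)\to F^{\ini}\in\cK_0$ in $L^2$. By \eqref{eq:explicit}, for large $t$,
\[
\Tr(\sigma_3R(t))=(-1)^k+o(1)\qquad\text{along }\hbar=\hbar_k .
\]
No mass escapes to infinity, by \eqref{eq:explicit} in $x$ and by conservation of $\Tr(HRH)$ in $\xi$. So the limit points of $W_\hbar(t)$ along even and odd $k$ are different.
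\end{proof}

\section{A symbol of finite type with nonunique weak solutions}\label{app:cantor}

Let $d=2$. Let $b$ be a smooth function, bounded with all its derivatives, whose zero set is a nowhere dense compact set of positive measure. Consider
\[
P=\xi_1+x_1\sigma_3+b(x_2)\sigma_1 .
\]
The discriminant $4(x_1^2+b(x_2)^2)$ is nowhere flat, so \eqref{H} holds. The crossing set lies above $\{x_1=0,\ b(x_2)=0\}$ and is not thin.

Along rays, $\dot x_1=1$ and $\dot x_2=0$. A ray with $b(x_2)\neq0$ stays on the upper or on the lower eigenvalue. A ray with $b(x_2)=0$ follows one of the functions $\xi_1\pm x_1$, and so passes from one ordered eigenvalue to the other. Theorem \ref{thm:wigner} shows that this is the classical limit.

A continuous function $\Phi$ that commutes with $P$ commutes with both $\sigma_1$ and $\sigma_3$ at each crossing point, so it is scalar there. Now let every trajectory stay on its ordered eigenvalue $\xi_1\pm(x_1^2+b^2)^{1/2}$, with eigenprojection $\Pi_\pm$. This flow also preserves measure. For a smooth $\Phi$ commuting with $P$, the function $\tr(\Pi_\pm\Phi)$ is continuous along these trajectories. By Lemma \ref{lem:blocks}, its derivative at regular times is $\tr(\Pi_\pm\cD\Phi)$. This flow therefore produces a second weak solution of \eqref{eq:ML}, which differs from the limit whenever mass passes through the crossing set.

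\begin{thebibliography}{99}

\bibitem{Aiz} M.~Aizenman. A sufficient condition for the avoidance of sets by measure preserving flows in $\R^n$. \emph{Duke Math. J.} 45 (1978).

\bibitem{AKML} D.~Alekseevsky, A.~Kriegl, P.~W. Michor, M.~Losik. Choosing roots of polynomials smoothly. \emph{Israel J. Math.} 105 (1998).

\bibitem{AFFGP} L.~Ambrosio, A.~Figalli, G.~Friesecke, J.~Giannoulis, T.~Paul. Semiclassical limit of quantum dynamics with rough potentials and well-posedness of transport equations with measure initial data. \emph{Comm. Pure Appl. Math.} 64 (2011).

\bibitem{AE} J.~E. Avron, A.~Elgart. Adiabatic theorem without a gap condition. \emph{Comm. Math. Phys.} 203 (1999).

\bibitem{BG} J.~Bolte, R.~Glaser. A semiclassical Egorov theorem and quantum ergodicity for matrix valued operators. \emph{Comm. Math. Phys.} 247 (2004).

\bibitem{CdV} Y.~Colin de Verdi\`ere. The level crossing problem in semi-classical analysis I, II. \emph{Ann. Inst. Fourier} 53 (2003) and 54 (2004).

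\bibitem{DFJ} T.~Duyckaerts, C.~Fermanian Kammerer, T.~Jecko. Degenerated codimension 1 crossings and resolvent estimates. \emph{Asymptot. Anal.} 65 (2009).

\bibitem{EW} C.~Emmrich, A.~Weinstein. Geometry of the transport equation in multicomponent WKB approximations. \emph{Comm. Math. Phys.} 176 (1996).

\bibitem{FG} C.~Fermanian Kammerer, P.~G\'erard. Mesures semi-classiques et croisement de modes. \emph{Bull. Soc. Math. France} 130 (2002).

\bibitem{FLR} C.~Fermanian Kammerer, C.~Lasser, D.~Robert. Propagation of wave packets for systems presenting codimension one crossings. \emph{Comm. Math. Phys.} 385 (2021).

\bibitem{GMMP} P.~G\'erard, P.~A. Markowich, N.~J. Mauser, F.~Poupaud. Homogenization limits and Wigner transforms. \emph{Comm. Pure Appl. Math.} 50 (1997).

\bibitem{GLMMS} F.~Golse, N.~Leopold, N.~J. Mauser, J.~M\"oller, C.~Saffirio. The semi-classical limit from the Dirac equation with time-dependent external electromagnetic field to relativistic Vlasov equations. \emph{J. Math. Pures Appl.} (2026), arXiv:2512.17849.

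\bibitem{GM} F.~Golse, J.~M\"oller. The Dirac equation in the classical limit: a duality approach to a convergence rate. arXiv:2610.34086 (2026).

\bibitem{Hag80} G.~A. Hagedorn. A time dependent Born--Oppenheimer approximation. \emph{Comm. Math. Phys.} 77 (1980).

\bibitem{Hag94} G.~A. Hagedorn. Molecular propagation through electron energy level crossings. \emph{Mem. Amer. Math. Soc.} 111 (1994).

\bibitem{Kato} T.~Kato. On the adiabatic theorem of quantum mechanics. \emph{J. Phys. Soc. Japan} 5 (1950).

\bibitem{KP} K.~Kurdyka, L.~Paunescu. Hyperbolic polynomials and multiparameter real-analytic perturbation theory. \emph{Duke Math. J.} 141 (2008).

\bibitem{LT} C.~Lasser, S.~Teufel. Propagation through conical crossings: an asymptotic semigroup. \emph{Comm. Pure Appl. Math.} 58 (2005).

\bibitem{LP} P.-L. Lions, T.~Paul. Sur les mesures de Wigner. \emph{Rev. Mat. Iberoamericana} 9 (1993).

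\bibitem{PST} G.~Panati, H.~Spohn, S.~Teufel. Space-adiabatic perturbation theory. \emph{Adv. Theor. Math. Phys.} 7 (2003).

\bibitem{Rel} F.~Rellich. \emph{Perturbation Theory of Eigenvalue Problems}. Gordon and Breach, 1969.

\bibitem{Spohn} H.~Spohn. Semiclassical limit of the Dirac equation and spin precession. \emph{Ann. Physics} 282 (2000).

\bibitem{Stein} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{Zw} M.~Zworski. \emph{Semiclassical Analysis}. American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
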